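\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SLR}{SL(2,\mathbb{R})}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{Counting pairs of saddle connections on affine orbifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bonnafoux. For any ergodic
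$\SLR$-invariant measure, the number of pairs of saddle connections of bounded
virtual area on a typical translation surface grows quadratically, with a power
saving, and the leading constant is continuous in the measure. The main step is
an $L^{2+\kappa}$ bound for Siegel-Veech transforms which is uniform over all
invariant measures. No compactification of the stratum is needed.
\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification:}} 32G15, 30F30, 37A17.

\section{Introduction}

Let $\HH$ be a connected component of a stratum of translation surfaces
$(X,\omega)$ of area one, and let $\Sigma$ denote the set of zeros of $\omega$.
An oriented saddle connection $\gamma$ has a holonomy vector
$z_\gamma=\int_\gamma\omega$. These vectors form a discrete set
$\Lambda_\omega=-\Lambda_\omega\subset\C$. We write $\ell(\omega)$ for the length
of the shortest one and $N(\omega,L)$ for the number of those of length at most $L$.

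The \emph{virtual area} of two vectors is $|z\wedge w|$, where
$z\wedge w=\Ree z\,\Imm w-\Imm z\,\Ree w$. For $A>0$ we study
$$
N_A(\omega,R)=\#\{(z,w)\in\Lambda_\omega^2:\ |w|\le|z|\le R,\ |z\wedge w|\le A\}.
$$

The group $G=\SLR$ acts on $\HH$, and $\Lambda_{g\omega}=g\Lambda_\omega$. We use
the rotations $r_\theta$ and
$$
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\Av_tf(\omega)=\frac1{2\pi}\int_0^{2\pi}f(g_tr_\theta\omega)\,d\theta .
$$
An \emph{invariant measure} is a $G$-invariant probability measure on $\HH$.

\subsection{History and earlier results}

Masur \cite{Ma} showed that $N(\omega,R)$ has quadratic order of growth. Veech
\cite{Ve} obtained an asymptotic formula in the mean, Eskin and Masur \cite{EMa}
an almost sure one, and Nevo, R\"uhr and Weiss \cite{NRW} a power saving. For the
Masur-Veech measure, Athreya, Cheung and Masur \cite{ACM} proved that
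$N(\cdot,L)$ has a moment of order greater than two. Athreya, Fairchild and Masur
\cite{AFM} used this to show that $N_A(\omega,R)/R^2$ converges almost surely.
More recently, Gottlieb Fenves \cite{GF} computed the limit for Veech surfaces and
for certain torus covers.

\subsection{Arbitrary invariant measures}

Our purpose is to give a new proof of the main theorem of Bonnafoux
\cite[Theorem 1.2]{Bo}.

\begin{thm}\label{main}
Let $\mu$ be an ergodic invariant measure and let $A>0$. There are constants
$c_\mu(A)$ and $\kappa>0$ such that, for $\mu$-almost every $\omega$,
$$
\frac{N_A(\omega,R)}{R^2}=c_\mu(A)+O_\omega(R^{-\kappa}).
$$
If ergodic invariant measures $\mu_n$ converge weakly to $\mu$, then
$c_{\mu_n}(A)\to c_\mu(A)$.
\end{thm}

\subsection{Siegel-Veech transforms}

The Siegel-Veech transform of a function $h$ on $\C^2$ is
$\hat h(\omega)=\sum_{p\in\Lambda_\omega^2}h(p)$. If $h$ is bounded and has bounded
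support, then $|\hat h|$ is at most a multiple of $N(\cdot,L)^2$ for some $L$. Both
parts of Theorem \ref{main} will follow from one estimate.

\begin{thm}\label{moment}
There is $\kappa_0\in(0,1)$, depending only on $\HH$, such that for every $L>0$
$$
\sup_\mu\int_\HH N(\omega,L)^{2+\kappa_0}\,d\mu(\omega)<\infty,
$$
where $\mu$ ranges over all invariant measures.
\end{thm}

Finiteness for each fixed $\mu$ is \cite[Theorem 1.4]{Bo}. The uniformity appears
to be new, and it fills a gap. The proof of continuity in the arXiv version of
\cite[Section 5]{Bo} dominates the transform of a function of pairs by
$\ell^{-1-\delta}$. The estimate quoted there only gives $\ell^{-2-2\delta}$, which
is not integrable.

\subsection{Outline of the proof}

The proof in \cite{Bo} divides the thin part of $\HH$ into several regions. It
measures them with the multi-scale compactification and Dozier's volume bound
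\cite{Do2}, and then makes the four error terms of \cite{AFM} effective. We use
none of these steps.

In Section \ref{sec2} we run a Gauss-type reduction algorithm on pairs of holonomy
vectors. This deduces Theorem \ref{moment} from one volume bound, for nearly
parallel saddle connections of bounded length. In Section \ref{sec3} we prove that
bound by a pigeonhole argument along a horocycle. In Section \ref{sec4} we count by
circle averages, as in \cite{EMa,AFM,NRW}. Our test function is symmetric in $z$
and $w$, so that a two-sided inequality replaces the error terms. Section
\ref{sec5} proves continuity by uniform integrability, as Dozier \cite{Do1} did for
the usual Siegel-Veech constants.

Up to the end of Section \ref{sec3}, the constants implied by $\ll$, $\asymp$ and
$O(\cdot)$ depend only on $\HH$ and on fixed parameters such as $\delta$ and $L$.
They never depend on $\mu$.

\subsection{Quoted results}

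We rely on the following general facts about strata. The first is
\cite[Theorem 5.1]{EMa}, in the form recalled in \cite[Section 5]{AFM}.

\begin{thm}[Eskin-Masur]\label{EM}
Let $\delta,L_0>0$. Then $N(\omega,L)\ll(L/\ell(\omega))^{1+\delta}$ for all
$\omega\in\HH$ and $L\le L_0$.
\end{thm}

The second goes back to \cite{EMa,At}. See \cite[Proposition 1.1]{Do1} for the
statement on $\ell$, and \cite[Section 4]{EMM} for those on $V$.

\begin{thm}[Recurrence]\label{rec}
There are a function $V:\HH\to[1,\infty)$, a compact set $K\subset\HH$ and
constants $C,c>0$ such that, for every $\omega\in\HH$:
\begin{itemize}
\item $\limsup_{t\to\infty}\Av_t(\ell^{-4/3}+V)(\omega)\le C$;
\item if $V(\omega)\le e^{ct}$, the angles $\theta$ for which
$(g_\tau r_\theta\omega)_{0\le\tau\le t}$ spends at most half of its time in $K$
form a set of measure at most $Ce^{-ct}$.
\end{itemize}
\end{thm}

Applying Fatou's lemma to the bounded functions $\Av_t\min(\ell^{-4/3}+V,n)$ and
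letting $n\to\infty$, we get for every invariant measure
\begin{equation}\label{int}
\int_\HH(\ell^{-4/3}+V)\,d\mu\le C .
\end{equation}

For $\xi\in H^1(X,\Sigma;\R)$ put $\|\xi\|_\omega=\sup_\gamma|\xi(\gamma)|/|z_\gamma|$,
the supremum being over saddle connections. Let $\langle\cdot,\cdot\rangle$ be the
intersection form, pulled back from $H^1(X;\R)$. Along a $G$-orbit we identify
saddle connections and (co)homology groups by the affine maps. The next statement is
Forni's hyperbolicity theorem \cite{Fo}, in the form of
\cite[Proposition 4.3]{AG} applied to the stable vector $i\xi$.

\begin{thm}[Hyperbolicity]\label{hyp}
For every compact $K\subset\HH$ there is $T>0$ with the following property. If
$(g_\tau\omega)_{0\le\tau\le t}$ begins and ends in $K$ and spends time at least $T$
in $K$, then $e^{-t}\|\xi\|_{g_t\omega}\le\frac12\|\xi\|_\omega$ whenever
$\langle\xi,\Ree\omega\rangle=0$.
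\end{thm}

The last group of facts is needed only in Sections \ref{sec4} and \ref{sec5}.

\begin{thm}\label{affine}
Let $\mu$ be an ergodic invariant measure, with support $\MM$.
\begin{itemize}
\item[(a)] \textup{\cite{EMi}} The set $\MM$ is the area one locus of a properly
immersed orbifold which is linear in period coordinates. The measure $\mu$ is in
its Lebesgue class and gives no mass to its self-intersections.
\item[(b)] \textup{\cite{AG}, \cite[Theorems 3.1 and 3.2]{NRW}} There is
$\lambda\in(0,1)$ such that
$|\int (f_1\circ g_t)\bar f_2\,d\mu|\ll_\mu e^{-\lambda t}\|f_1\|_2\|f_2\|_2$ for
all $t\ge1$ and all $SO(2)$-eigenfunctions $f_1,f_2\in L^2(\mu)$ of mean zero.
\item[(c)] \textup{\cite[Theorem 2.3]{EMM}} If ergodic invariant measures $\mu_n$
converge weakly to $\mu$, then $\mu_n$ is supported in $\MM$ for all large $n$.
\end{itemize}
\end{thm}

\subsection{Delaunay coordinates}

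Let $d=\dim H_1(X,\Sigma;\R)$. A basis of $H_1(X,\Sigma;\Z)$ identifies homology
and cohomology with $\R^d$. We then write $|\cdot|$ for the Euclidean norm.

\begin{lem}\label{coord}
Let $Q\ge1$ and $\ell(\omega)\ge1/Q$. There is a basis of $H_1(X,\Sigma;\Z)$ in
which the intersection form has coefficients $O(1)$ and
$$
Q^{-1}|\xi|\ll\|\xi\|_\omega\ll Q^3|\xi|\qquad\text{for all }\xi\in H^1(X,\Sigma;\R).
$$
In particular $\Ree\omega$ and $\Imm\omega$ have coordinates $O(Q)$, and a saddle
connection of length $L$ has coordinates $O(Q^3L)$.
\end{lem}

\begin{proof}
Take a Delaunay triangulation. Its triangles have sides at least $1/Q$ and
circumradius $O(Q)$, since a large immersed disc free of zeros produces a cylinder
of comparable height \cite[Sections 4 and 5]{MS}. An altitude is the product of two
sides divided by the circumdiameter, so all altitudes are $\gg Q^{-3}$.

Fix one basis for each of the finitely many combinatorial types of triangulation.
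Then the intersection form is bounded, and $|\xi|\asymp\max_e|\xi(e)|$, where $e$
runs over the edges. The edges have length $O(Q)$, which gives the lower bound. For
the upper bound, represent $\xi$ by the closed form which is constant on each
triangle. Its pointwise norm is $O(Q^3|\xi|)$.
\end{proof}

\section{Siegel-Veech transforms are uniformly in $L^{2+\kappa_0}$}\label{sec2}

In this section we deduce Theorem \ref{moment} from the following bound, which is
proved in Section \ref{sec3}.

\begin{prop}\label{volume}
There are $\eta,a_0\in(0,1)$ and, for each $a\in(0,a_0]$, a Borel set
$B_a\subset\R$ with $\Leb(B_a)\le1/2$, such that the following holds. Let $E_a$ be
the set of $\omega\in\HH$ for which some $z,w\in\Lambda_\omega$ satisfy
\begin{equation}\label{box}
|\Ree z|\le1,\qquad 1\le\Imm z\le2,\qquad |z\wedge w|\le a,\qquad
\frac{\Imm w}{\Imm z}\in[0,1]\setminus B_a .
\end{equation}
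Then $\mu(E_a)\ll a^\eta$ for every invariant measure $\mu$.
\end{prop}

Fix $\delta=\eta/24$ and an invariant measure $\mu$.

\subsection{Unfolding}

In this section a \emph{pair} $p$ is a surface $\omega$ together with
$(z,w)\in\Lambda_\omega^2$ whose area $a(p)=z\wedge w$ lies in $(0,a_0]$. Summing
over the pairs on $\omega$ and integrating against $\mu$ defines a $\sigma$-finite
$G$-invariant measure $\tilde\mu$ on the set of pairs.

Let $\phi(p)\in G$ be the matrix with columns $z$ and $w/a(p)$, so that
$\phi(gp)=g\phi(p)$. The matrices of $G$ with first column $z$ have second column
$w'(z)+\tau z$, where $w'(z)$ is any one choice and $\tau\in\R$. We normalize the
bi-invariant Haar measure as $dg=dz\,d\tau$. Fix $f_0\ge0$ on $G$ with integral
one. For Borel functions $F,H\ge0$ of pairs put
$$
\bar F(p)=\int_GF(gp)\,dg,\qquad m(H)=\int H(p)\,f_0(\phi(p))\,d\tilde\mu(p).
$$
By Tonelli's theorem and the invariance of $\tilde\mu$,
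\begin{equation}\label{unfold}
\int F\,d\tilde\mu=\int_G\int F(p)f_0(\phi(g^{-1}p))\,d\tilde\mu\,dg
=\int_G\int F(gp)f_0(\phi(p))\,d\tilde\mu\,dg=m(\bar F).
\end{equation}
This is a version of the Siegel-Veech formula for pairs \cite{Ve,ACM}. We will also
use it as a mass transport principle, in the spirit of \cite{BLPS}. Our goal is to
show that $m(H)\ll1$ for the $G$-invariant function
$$
H(p)=a(p)^{-1-2\delta}.
$$

\subsection{Reduction of pairs}

A pair $p=(z,w)$ defines a norm $\|v_1z+v_2w\|_p=|v_1|+|v_2|$ on the plane. Let
$\sigma(p)=\min_{v\in\Lambda_\omega}\|v\|_p$. Moving $p$ to
$(\sqrt{a(p)},i\sqrt{a(p)})$ by an element of $G$ and applying Theorem \ref{EM}, we
find
\begin{equation}\label{local}
\#\{v\in\Lambda_\omega:\|v\|_p\le5\}\ll\sigma(p)^{-1-\delta}.
\end{equation}
Call $p$ \emph{reduced} if $\sigma(p)>2^{-J}$, where the integer $J\ge1$ is fixed by
the next lemma.

\begin{lem}\label{reduce}
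If $J$ is large enough, independently of $\mu$, then
$m(H)\le2\,m(H\mathbf 1_{\mathrm{reduced}})$.
\end{lem}

\begin{proof}
Suppose that $p=(z,w)$ is not reduced. Choose $v=v_1z+v_2w\in\Lambda_\omega$ with
$\|v\|_p=\sigma(p)$ and with a sign such that $\lambda=\max(|v_1|,|v_2|)$ equals
$v_1$ or $v_2$. Break ties by the lexicographic order on $(v_1,v_2)$. The
\emph{parent} of $p$ is $p'=(z,v)$ if $\lambda=v_2$, and $p'=(v,w)$ otherwise. The
map $p\mapsto p'$ is equivariant, and
$$
a(p')=\lambda\,a(p),\qquad \sigma(p)/2\le\lambda\le\sigma(p)\le2^{-J}.
$$
The successive parents of $p$ have decreasing areas. They stay in the convex hull
of $\pm z,\pm w$, which contains finitely many points of $\Lambda_\omega$. So the
process stops at a reduced pair $\pi(p)$. For reduced $p$ we set $\pi(p)=p$.

Fix $p'=(z,v)$ and $j\ge J$. Consider the children of $p'$ of the form $(z,w)$ with
$2^{-j-1}<\lambda\le2^{-j}$, and let $p_0$ be one of them. Then
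$2^{-j-1}<\sigma(p_0)=\|v\|_{p_0}\le2^{1-j}$. Each of these children has
$w=(v-v_1z)/\lambda$ with $|v_1|\le\lambda$, and hence $\|w\|_{p_0}\le5$. By
\eqref{local} there are $O(2^{j(1+\delta)})$ of them. The children of the other
form are counted in the same way. Since $H(p)=\lambda^{1+2\delta}H(p')$,
$$
\sum_{p\text{ child of }p'}H(p)\le O\Big(\sum_{j\ge J}2^{-j\delta}\Big)H(p')
\le\tfrac12H(p')
$$
for large $J$. Summing over generations gives $\sum_{\pi(p)=p'}H(p)\le2H(p')$ for
every reduced $p'$.

Finally let $F(p)=H(p)f_0(\phi(\pi(p)))$. Since $\pi$ is equivariant, $\bar F=H$, so
$m(H)=\int F\,d\tilde\mu$ by \eqref{unfold}. Grouping the pairs on each surface
according to $\pi(p)$ bounds this integral by $2\,m(H\mathbf 1_{\mathrm{reduced}})$.
\end{proof}

\begin{lem}\label{mH}
We have $m(H)\ll1$.
\end{lem}

\begin{proof}
For $a\le a_0$ let $P_a$ be the set of reduced pairs with $a/2<a(p)\le a$. Let $F$
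be the indicator function of the pairs in $P_a$ which satisfy \eqref{box}. In the
coordinates $(z,\tau)$ we compute, for $p\in P_a$,
$$
\bar F(p)=\frac{2\Leb([0,1]\setminus B_a)}{a(p)}\ge\frac1a .
$$
Suppose that $p_0=(z,w_0)$ and $(z,w)$ are two pairs on $\omega$ with $F=1$. Write
$w=v_1z+v_2w_0$. Comparing areas gives $0<v_2\le2$, and comparing imaginary parts
then gives $|v_1|\le2$. As $p_0$ is reduced, \eqref{local} leaves $O(1)$ choices of
$w$ for each $z$. Therefore
$$
\frac{m(\mathbf 1_{P_a})}a\le\int F\,d\tilde\mu\ll\int_{E_a}N(\omega,3)\,d\mu
\ll\int_{E_a}\ell^{-7/6}\,d\mu\ll\mu(E_a)^{1/8}\ll a^{3\delta}.
$$
Here we used \eqref{unfold}, Theorem \ref{EM}, H\"older's inequality with
\eqref{int}, and Proposition \ref{volume}. Thus $m(H\mathbf 1_{P_a})\ll a^\delta$.
Sum over $a=2^{-j}a_0$ and apply Lemma \ref{reduce}.
\end{proof}

\subsection{End of the proof of Theorem \ref{moment}}

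Let $\epsilon\le a_0/L$, and let $F$ be the indicator function of the pairs with
$|z|\le\epsilon$ and $|w|\le L$. Then $\bar F(p)=0$ unless $a(p)\le\epsilon L$, and
in that case
$$
\bar F(p)\le\int_{|z|\le\epsilon}\frac{2L}{a(p)|z|}\,dz\ll\frac\epsilon{a(p)}
\ll\epsilon^{1+2\delta}H(p).
$$
So $\int F\,d\tilde\mu\ll\epsilon^{1+2\delta}$, by \eqref{unfold} and Lemma \ref{mH}.

Suppose that $\epsilon/2<\ell(\omega)\le\epsilon$, and let $z$ be a shortest vector
of $\Lambda_\omega$. The number of saddle connections parallel to $z$ is at most a
constant $C_0$ determined by the cone angles. Every other $w\in\Lambda_\omega$ with
$|w|\le L$ forms, with $z$ or $-z$, a pair counted by $F$. Since also
$N(\omega,L)\ll\epsilon^{-1-\delta}$,
$$
\int_{\epsilon/2<\ell\le\epsilon}(N(\omega,L)-C_0)_+^{2+\kappa_0}\,d\mu
\ll\epsilon^{-(1+\delta)(1+\kappa_0)}\int F\,d\tilde\mu
\ll\epsilon^{1+2\delta-(1+\delta)(1+\kappa_0)} .
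$$
For $\kappa_0=\delta/2$ the last exponent is positive, and we can sum over
$\epsilon=2^{-j}a_0/L$. On the remaining set $\{\ell>a_0/L\}$ the function
$N(\cdot,L)$ is bounded. \qed

\section{Bound on the volume of $E_a$}\label{sec3}

We now prove Proposition \ref{volume}. The idea is as follows. If a piece of
horocycle meets $E_a$ too often, then hyperbolicity forces a ratio $\Imm w/\Imm z$
to be nearly critical on a set defined by integer quadratic forms of small height.
There are few such critical values, and $B_a$ will consist of them. This is
reminiscent of the proof that invariant manifolds are linear \cite[Section 4]{AG}.
The choice of a scale at which a rational subspace stabilizes is borrowed from
effective closing lemmas, such as the one in \cite{EMV}.

\subsection{Two lemmas}

\begin{lem}\label{horo}
There are $C>0$ and $c\in(0,1)$ with the following property. For every invariant
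measure $\mu$ and every $|s|\ge1$, all $\omega$ outside a set of measure
$O(|s|^{-c})$ satisfy
\begin{equation}\label{slow}
\|\xi\|_{u_s\omega}\le C|s|^{1-c}\|\xi\|_\omega\qquad\text{whenever }
\langle\xi,\Ree\omega\rangle=\langle\xi,\Imm\omega\rangle=0 .
\end{equation}
\end{lem}

\begin{proof}
Write $u_s=r_\theta g_tr_{\theta'}$ with $e^t\asymp|s|$. Rotations preserve $\mu$,
the norms and the condition on $\xi$, so we may replace $u_s$ by $g_t$. By Theorem
\ref{rec}, \eqref{int} and Markov's inequality, the segment
$(g_\tau\omega)_{0\le\tau\le t}$ spends half of its time in $K$, except for a set of
$\omega$ of measure exponentially small in $t$. The segment then contains
$\lfloor t/2T\rfloor$ consecutive pieces to which Theorem \ref{hyp} applies. The
function $e^{-\tau}\|\xi\|_{g_\tau\omega}$ is non-increasing by the definition of the
norm, and it is at least halved on each piece.
\end{proof}

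The second lemma is a simple case of Yomdin's quantitative Sard theorem \cite{Yo}.
Let $D=d(d-1)/2$, the dimension of the space of alternating bilinear forms on $\R^d$.

\begin{lem}\label{sard}
Let $\gamma,\beta\in\R^d$ and put $\rho(x,y)=(y\cdot\beta)/(y\cdot\gamma)$. Let
$q_1,\dots,q_n$ be bilinear forms on $\R^d$, with $n\le D$, and let
$T,a,\epsilon,M>0$. Let $Z$ be the set of values of $\rho$ at the points $P=(x,y)$
where $y\cdot\gamma\ne0$, $|P|\le T$, $|q_i(P)|\le a$ for all $i$, and
$$
\Big|\nabla\rho(P)-\sum_ic_i\nabla q_i(P)\Big|\le\epsilon
\quad\text{for some }c_1,\dots,c_n\in[-M,M].
$$
Then $\Leb(Z)\ll\epsilon T+Ma$, with a constant depending only on $d$.
\end{lem}

\begin{proof}
The conditions are semialgebraic in $P$ and all the parameters jointly. By
semialgebraic choice we can select for each $t\in Z$ such a point $P(t)$ with
$\rho(P(t))=t$, semialgebraically in $t$ and the parameters. By cell decomposition,
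$Z$ is a union of $O_d(1)$ points and open intervals, on each of which the
coordinates of $P(t)$ and the functions $q_i(P(t))$ are $C^1$ and monotone. (See
\cite[Chapters 3, 6 and 7]{vdD} for these two facts.) On such an interval
$$
1=\nabla\rho(P)\cdot P'\le\epsilon|P'|+M\sum_i|(q_i\circ P)'| .
$$
Integrating and using monotonicity, we see that its length is $O(\epsilon T+Ma)$.
\end{proof}

\subsection{Proof of Proposition \ref{volume}}

Throughout, $a$ is small enough in terms of $\HH$. This defines $a_0$.

\paragraph{The set $B_a$.}
With $c$ as in Lemma \ref{horo}, put
$$
b=9(2d+D^2)+3,\qquad b'=(b+4)/c,\qquad Q_0=a^{-\eta},\qquad Q_{k+1}=Q_k^{b'+2}.
$$
We choose $\eta>0$, depending only on $\HH$, so that $Q_{D+1}^b=a^{-1/4}$.

For $0\le k\le D$ consider the sets $Z$ of Lemma \ref{sard} with
$$
T=Q_k^2,\qquad\epsilon=Q_k^{-b},\qquad M=a^{-1/2},
$$
where $\gamma,\beta$ and the alternating forms $q_1,\dots,q_n$ have integer
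coefficients of size at most $Q_k^9$. There are $O(Q_k^{b-3})$ such sets. Let $B_a$
be the union of all of them, for all $k$. Then
$$
\Leb(B_a)\ll\sum_{k=0}^DQ_k^{b-3}\big(Q_k^{2-b}+a^{1/2}\big)\ll a^\eta+a^{1/4},
$$
so $\Leb(B_a)\le1/2$ for small $a$.

\paragraph{Choice of a scale.}
Two saddle connections $\gamma,\beta$ define an alternating form
$$
q_{\gamma,\beta}(x,y)=x(\gamma)y(\beta)-x(\beta)y(\gamma)
$$
on $H^1(X,\Sigma;\R)$. Its value at $(\Ree\omega,\Imm\omega)$ is
$z_\gamma\wedge z_\beta$. Let $W_k(\omega)$ be the span of the forms
$q_{\gamma,\beta}$ with $|z_\gamma|,|z_\beta|\le Q_k$ and
$|z_\gamma\wedge z_\beta|\le a$. These spaces increase with $k$ and have dimension
at most $D$. So $W_k(\omega)=W_{k+1}(\omega)$ for some $k\le D$.

Fix $k\le D$, and write $Q=Q_k$ and $S=Q^{b'}$. Let $E$ be the set of
$\omega\in E_a$ such that
\begin{itemize}
\item $W_k(\omega)=W_{k+1}(\omega)$;
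\item $\ell(\omega)\ge1/Q$, and \eqref{slow} holds for $s=jS$ for all integers $j$
with $0<|j|\le Q$.
\end{itemize}
By \eqref{int} and Lemma \ref{horo}, the second condition fails on a set of measure
$O(Q^{-4/3}+QS^{-c})=O(1/Q)$. We claim that
\begin{equation}\label{claim}
\#\{j\in\Z:\ 0\le j\le Q,\ u_{jS}\,\omega'\in E\}\le d
\qquad\text{for every }\omega'\in\HH .
\end{equation}
Integrating \eqref{claim} gives $\mu(E)\le d/Q$. Summing over $k$ then gives
$\mu(E_a)\ll1/Q_0=a^\eta$. So it remains to prove the claim.

\paragraph{A linear relation.}
Suppose that $d+1$ values of $j$ give surfaces $\omega_0,\dots,\omega_d$ in $E$. Let
$\gamma_i,\beta_i$ be saddle connections whose holonomies $z,w$ on $\omega_i$ satisfy
\eqref{box}. They have length at most $3$ on $\omega_i$. The class $y=\Imm\omega_i$
does not depend on $i$. Put
$$
\rho_i=\frac{y(\beta_i)}{y(\gamma_i)}\in[0,1]\setminus B_a,\qquad
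\alpha_i=\beta_i-\rho_i\gamma_i\in H_1(X,\Sigma;\R),\qquad q_i=q_{\gamma_i,\beta_i}.
$$
The $d+1$ classes $\alpha_i$ are linearly dependent. Dividing a relation by its
largest coefficient and renumbering, we get
\begin{equation}\label{relation}
\alpha_0=\sum_{i=1}^dc_i\alpha_i,\qquad|c_i|\le1 .
\end{equation}
We will show that $\rho_0\in B_a$, which is a contradiction.

Work on $\omega=\omega_0$ in the coordinates of Lemma \ref{coord}. Let
$x=\Ree\omega$ and $P=(x,y)$, so that $|P|\le Q^2$. For $i\ge1$ we have
$\omega_i=u_{s_i}\omega$ with $S\le|s_i|\le QS$, and $\Ree\omega_i=x+s_iy$. Hence
\eqref{box} gives
\begin{equation}\label{sizes}
y(\alpha_i)=0,\qquad|x(\alpha_i)|\le a,\qquad1\le y(\gamma_i)\le2,\qquad
|x(\gamma_i)|\asymp|s_i| .
\end{equation}
On $\omega$, the saddle connections $\gamma_i,\beta_i$ have length $O(|s_i|)$, which
is less than $Q_{k+1}$. Therefore $q_i\in W_{k+1}(\omega)=W_k(\omega)$.

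\paragraph{The ratio is nearly critical.}
Let $(\xi,\zeta)\in\R^d\times\R^d$ be a unit vector and let $i\ge1$. The form $q_i$
is unchanged if $\beta_i$ is replaced by the fixed class $\alpha_i$. As
$y(\alpha_i)=0$, its derivative at $P$ is
\begin{equation}\label{dq}
\nabla q_i(P)\cdot(\xi,\zeta)
=x(\gamma_i)\zeta(\alpha_i)-\xi(\alpha_i)y(\gamma_i)-x(\alpha_i)\zeta(\gamma_i).
\end{equation}
By Lemma \ref{coord}, the last term is $O(aQ^3|s_i|)$. To bound the middle term, let
$\xi_0=\xi-\langle\xi,y\rangle x+\langle\xi,x\rangle y$. The two coefficients are
$O(Q)$, so $\|\xi_0\|_\omega\ll Q^3$. Since $\langle x,y\rangle=1$, the class $\xi_0$
pairs to zero with $x$ and $y$. By \eqref{sizes} and \eqref{slow},
$$
|\xi(\alpha_i)|\le|\xi_0(\alpha_i)|+O(Qa)\le6\|\xi_0\|_{\omega_i}+O(Qa)
\ll Q^3|s_i|^{1-c}.
$$
Dividing \eqref{dq} by $x(\gamma_i)$, we obtain
\begin{equation}\label{near}
\Big|\zeta(\alpha_i)-\frac{\nabla q_i(P)\cdot(\xi,\zeta)}{x(\gamma_i)}\Big|
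\ll Q^3(S^{-c}+a)\ll Q^{-b-1}.
\end{equation}
Now let $\rho$ be the function of Lemma \ref{sard} attached to $\gamma_0,\beta_0$.
It satisfies $\rho(P)=\rho_0$ and
$\nabla\rho(P)\cdot(\xi,\zeta)=\zeta(\alpha_0)/y(\gamma_0)$. By \eqref{relation} and
\eqref{near},
$$
|\nabla\rho(P)-\nabla q(P)|\le Q^{-b},\qquad\text{where }
q=\sum_{i=1}^d\frac{c_i}{y(\gamma_0)x(\gamma_i)}\,q_i\in W_k(\omega).
$$

Choose a basis $q'_1,\dots,q'_n$ of $W_k(\omega)$ among the forms that define this
space. Then $|q'_j(P)|\le a$. By Lemma \ref{coord}, these forms and the classes
$\gamma_0,\beta_0$ have integer coefficients of size $O(Q^8)$, hence at most $Q^9$.
Each $q_i$ has coefficients $O(Q^6Q_{k+1}^2)$. By Cramer's rule, the coordinates of
$q$ in the basis $(q'_j)$ are
$$
\ll Q^{9D+6}Q_{k+1}^2\le Q_{k+1}^b\le a^{-1/4},
$$
so they are at most $M=a^{-1/2}$. Thus $\rho_0$ lies in the set $Z$ attached to
$\gamma_0,\beta_0,q'_1,\dots,q'_n$, and $\rho_0\in B_a$. This contradiction proves
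\eqref{claim} and the proposition. \qed

\section{Effective counting}\label{sec4}

Fix $A>0$ and an ergodic invariant measure $\mu$. Constants may now depend on both.

\subsection{A symmetric test function}

For $p=(z,w)\in\C^2$ write $\|p\|=\max(|z|,|w|)$, and view $\Ree p$ and $\Imm p$ as
vectors of $\R^2$, with Euclidean norm $|\cdot|$. Define a $G$-invariant weight by
$$
\chi(p)=\begin{cases}1&\text{if }w=\pm z,\\
1/2&\text{if }w\ne\pm z\text{ and }|z\wedge w|\le A,\\
0&\text{otherwise.}\end{cases}
$$
If $w\ne\pm z$, then $|gz|\ne|gw|$ for almost every $g\in G$. By Fubini's theorem,
almost every $\omega$ therefore satisfies
\begin{equation}\label{sym}
N_A(\omega,R)=\sum_{p\in\Lambda_\omega^2,\ \|p\|\le R}\chi(p)\qquad\text{for all }R.
\end{equation}
For $s$ near $0$ let
$$
\Omega_s=\big\{p\in\C^2:\ |z\wedge w|\le A,\quad \tfrac12e^{-s}<\|\Imm p\|\le e^s,
\quad|\Ree p\cdot\Imm p|\le e^s|\Imm p|^2\big\}.
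$$
This set is bounded, because
$|\Ree p|^2|\Imm p|^2=(\Ree p\cdot\Imm p)^2+(z\wedge w)^2$. We put
\begin{equation}\label{constant}
h=\chi\mathbf 1_{\Omega_0},\qquad c_\mu(A)=\frac{2\pi}3\int_\HH\hat h\,d\mu .
\end{equation}
By Theorem \ref{moment}, $\hat h\in L^q(\mu)$ for $q=1+\kappa_0/2$. Instead of
smoothing $h$, we add a short rotation to the circle average:
$$
\Av_{t,\epsilon}f(\omega)=\frac1{4\pi\epsilon}\int_{-\epsilon}^\epsilon\int_0^{2\pi}
f(r_\varphi g_tr_\theta\omega)\,d\theta\,d\varphi,\qquad
F_{R,\epsilon}=\frac\pi2\Av_{\log R,\epsilon}\hat h .
$$

\begin{lem}\label{sandwich}
There is $C>0$ such that for all small $\epsilon$, all $R\ge1/\epsilon$ and all
$\omega$ satisfying \eqref{sym},
\begin{align*}
N_A(\omega,e^{-C\epsilon}R)-N_A(\omega,e^{C\epsilon}R/2)
&\le e^{C\epsilon}R^2F_{R,\epsilon}(\omega),\\
N_A(\omega,e^{C\epsilon}R)-N_A(\omega,e^{-C\epsilon}R/2)
&\ge e^{-C\epsilon}R^2F_{R,\epsilon}(\omega).
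\end{align*}
\end{lem}

\begin{proof}
Let $R=e^t$. For $|\varphi|\le\epsilon$, the rotation $r_\varphi$ moves the points of
$\Omega_0$ by $O(\epsilon)$. So
$\Omega_{-s_0}\subset r_\varphi^{-1}\Omega_0\subset\Omega_{s_0}$ for some
$s_0=O(\epsilon)$. Fix $p$ with $|z\wedge w|\le A$ and let
$I_s=\{\theta:g_tr_\theta p\in\Omega_s\}$. The contribution of $p$ to
$R^2F_{R,\epsilon}$ lies between the values of $\chi(p)R^2\Leb(I_s)/4$ at $s=-s_0$
and at $s=s_0$. Let $s=\pm s_0$.

The set $I_s$ is empty unless $\|p\|\gg R$, so assume this. After rotating $p$, we
may also assume that $\Ree p\perp\Imm p$ and $|\Ree p|\le|\Imm p|$. Then
$|\Imm p|\gg R$ and $|\Ree p|=|z\wedge w|/|\Imm p|\ll1/R$. Put
$$
Y_\theta=\Imm(r_\theta p)=\cos\theta\,\Imm p+O(1/R).
$$
The condition $\theta\in I_s$ reads
$$
\tfrac12e^{-s}R<\|Y_\theta\|\le e^sR,\qquad
|\sin\theta\cos\theta|\,\big(|\Imm p|^2-|\Ree p|^2\big)\le e^sR^{-2}|Y_\theta|^2 .
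$$
When the first condition holds, $|Y_\theta|=|\cos\theta|\,|\Imm p|\,(1+O(R^{-2}))$,
and the second becomes $|\tan\theta|\le R^{-2}(1+O(\epsilon))$. On the other hand,
$\|Y_\theta\|=\|p\|(1+O(R^{-2}))$ whenever $|\tan\theta|\le2R^{-2}$.

Hence, for a suitable $C$, the quantity $R^2\Leb(I_s)/4$ is always at most
$e^{C\epsilon}$. It vanishes unless $e^{-C\epsilon}R/2<\|p\|\le e^{C\epsilon}R$, and it
is at least $e^{-C\epsilon}$ when $e^{C\epsilon}R/2<\|p\|\le e^{-C\epsilon}R$. Now sum
over $p\in\Lambda_\omega^2$ and use \eqref{sym}.
\end{proof}

\subsection{Convergence of the averages}

\begin{lem}\label{average}
There is $\alpha\in(0,1/4)$ such that, whenever $R\ge e$ and
$R^{-4\alpha}\le\epsilon\le1$,
$$
\big\|F_{R,\epsilon}-\tfrac34c_\mu(A)\big\|_{L^1(\mu)}\ll R^{-4\alpha}.
$$
\end{lem}

\begin{proof}
Let $R=e^t$. Expand a function $f\in L^2(\mu)$ of mean zero into
$SO(2)$-eigenfunctions, $f=\sum_{n\in\Z}f_n$. Theorem \ref{affine}(b), applied to
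$f_n$ and the rotation invariant function $\Av_tf_n$, gives
$\|\Av_tf_n\|_2\ll R^{-\lambda}\|f_n\|_2$. Averaging over $\varphi$ multiplies $f_n$
by $\sin(n\epsilon)/(n\epsilon)$, and the squares of these factors have sum
$O(1/\epsilon)$. By the Cauchy-Schwarz inequality,
$$
\|\Av_{t,\epsilon}f\|_2\ll\epsilon^{-1/2}R^{-\lambda}\|f\|_2 .
$$
So for $\epsilon\ge R^{-\lambda}$ the operator $f\mapsto\Av_{t,\epsilon}f-\int f\,d\mu$
has norm $O(R^{-\lambda/2})$ on $L^2$. It has norm at most $2$ on $L^1$. By the
Riesz-Thorin theorem, its norm on $L^q$ is $O(R^{-\lambda(1-1/q)})$. Apply this to
$\hat h$ and take $4\alpha=\lambda(1-1/q)$.
\end{proof}

\subsection{End of the counting}

Let $T$ be large and $\epsilon=T^{-\alpha}$. Lemmas \ref{sandwich} and \ref{average}
apply to every $R\ge T^{1/4}$, and the error in Lemma \ref{average} is then
$O(\epsilon)$.

Put $T_j=T(e^{2C\epsilon}/2)^j$, and let $n$ be the first index with
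$T_n\le2T^{1/4}$. Summing the first inequality of Lemma \ref{sandwich} over the radii
$R_j=e^{C\epsilon}T_j$ gives
$$
N_A(\cdot,T)\le N(\cdot,2T^{1/4})^2+e^{3C\epsilon}\sum_{j<n}T_j^2F_{R_j,\epsilon}.
$$
A disc of radius $r\ge1$ is covered by $O(r^2)$ images under $G$ of the disc of
radius $2$. Hence $\|N(\cdot,r)\|_2\ll r^2$, and the first term has $L^1$ norm $O(T)$.
Since $\sum_{j<n}T_j^2=\frac43T^2(1+O(\epsilon))$, the second term differs from
$c_\mu(A)T^2$ by $O(\epsilon T^2)$ in $L^1$.

The second inequality of Lemma \ref{sandwich}, with $T_j=T(e^{-2C\epsilon}/2)^j$ and
$R_j=e^{-C\epsilon}T_j$, gives the matching lower bound in the same way. Therefore
$$
\big\|T^{-2}N_A(\cdot,T)-c_\mu(A)\big\|_{L^1(\mu)}\ll T^{-\alpha}.
$$

Now let $L_k=k^{3/\alpha}$. The series $\sum_kk\,|L_k^{-2}N_A(\omega,L_k)-c_\mu(A)|$
has finite integral. So for almost every $\omega$,
$$
L_k^{-2}N_A(\omega,L_k)=c_\mu(A)+O_\omega(1/k).
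$$
Since $N_A(\omega,\cdot)$ is non-decreasing and $L_{k+1}/L_k=1+O(1/k)$, the first
assertion of Theorem \ref{main} follows, with $\kappa=\alpha/3$.

\section{Continuity of the constants $c_\mu(A)$}\label{sec5}

The function $h$ in \eqref{constant} does not depend on $\mu$. Its transform can be
discontinuous on a set of positive measure, for instance when a virtual area is
identically equal to $A$ on the support $\MM$ of $\mu$. We therefore restrict it to
$\MM$.

\begin{lem}\label{cont}
The restriction of $\hat h$ to $\MM$ is locally constant at $\mu$-almost every point.
\end{lem}

\begin{proof}
A triangulation of a surface by saddle connections persists on a small neighborhood
in period coordinates. There, a saddle connection of bounded length is an edge or
crosses a bounded number of triangles. Whether a given sequence of triangles carries
a saddle connection is decided by polynomial inequalities in the periods, and its
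holonomy is linear in the periods. Thus $\hat h$ is locally determined by the signs
of finitely many polynomials.

By Theorem \ref{affine}(a), near almost every point $\MM$ is a connected real
analytic manifold in these coordinates, and $\mu$ is in its Lebesgue class. Each
polynomial either vanishes identically on this manifold or is non-zero almost
everywhere on it.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $\mu_n\to\mu$ as in the statement. By Theorem \ref{affine}(c), for large $n$ the
$\mu_n$ are probability measures on the closed set $\MM$, and they converge weakly to
$\mu$ there. By Lemma \ref{cont}, for every $k>0$,
$$
\int\min(\hat h,k)\,d\mu_n\longrightarrow\int\min(\hat h,k)\,d\mu .
$$
By Theorem \ref{moment}, every invariant measure $\nu$ satisfies
$$
\int(\hat h-k)_+\,d\nu\le k^{-\kappa_0/2}\int\hat h^{1+\kappa_0/2}\,d\nu
\ll k^{-\kappa_0/2},
$$
with a constant independent of $\nu$. Letting $n\to\infty$ and then $k\to\infty$, we
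get $\int\hat h\,d\mu_n\to\int\hat h\,d\mu$. By \eqref{constant}, this says that
$c_{\mu_n}(A)\to c_\mu(A)$. \qed

\end{document}
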